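\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rr}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Scattering in arbitrary dimension]{Scattering in the restricted $(N+1)$-body problem in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a massless body attracted by $N\ge2$ primaries in $\rr^d$, $d\ge2$, whose motion is bounded, collision-free and recurrent. This includes periodic and quasi-periodic motions, and almost every bounded motion. We prove that any two asymptotic directions are joined by a parabolic scattering orbit, and by a hyperbolic one of any prescribed limiting energy. Each orbit has at most one collision, which is regularizable. This was known for periodic primaries in the plane.

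We also show that the collision can usually be avoided. For every energy and incoming direction, the outgoing directions not reached by a collision-free orbit lie on countably many Lipschitz curves, so they form a null set when $d\ge3$. For uniformly separated primaries and any $d\ge2$, they lie within $C/\sqrt h$ of the incoming direction, where $h$ is the energy.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $q=(q_1,\dots,q_N)$, $N\ge2$, be a solution of the Newtonian $N$-body problem in $\rr^d$, $d\ge2$, with masses $m_i>0$. In the restricted $(N+1)$-body problem these bodies, the primaries, attract a further body of zero mass, which obeys
\begin{equation}\label{eq:R}
\ddot x=\nabla U(x,t),\qquad U(x,t)=\sum_{i=1}^N\frac{m_i}{|x-q_i(t)|}.
\end{equation}
We always assume that $q$ is defined for all time, collision-free and bounded. Its center of mass is then at rest, and we put it at the origin. Set
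\[
m=\sum_i m_i,\qquad \alpha=(9m/2)^{1/3},\qquad r_0=\sup_{i,t}|q_i(t)|.
\]

The massless body escapes hyperbolically or parabolically if it goes to infinity with positive or zero limiting speed. Chen and Yu \cite{CY} showed that it can escape from any initial point, in any direction and with any limiting energy $h\ge0$. We are concerned with orbits that escape in both time directions.

\begin{dfn}
Let $h\ge0$ and $\bs^\pm\in\Sp^{d-1}$. A \emph{scattering orbit with data $(h,\bs^-,\bs^+)$} is a solution of \eqref{eq:R} such that, as $t\to\pm\infty$,
\begin{equation}\label{eq:asym}
x(t)=\begin{cases}
\big(\sqrt{2h}\,|t|+\frac m{2h}\ln|t|\big)\bs^\pm+o(\ln|t|),&h>0,\\
\alpha|t|^{2/3}\bs^\pm+o(|t|^{2/3}),&h=0.
\end{cases}
\end{equation}
We allow isolated \emph{regularizable} collisions. A collision with $q_a$ is regularizable if, for $\br=x-q_a$, the direction $\br/|\br|$ and the energy $\frac12|\dot\br|^2-m_a/|\br|$ have two-sided limits there (see \cite{BOZ,Yu,Zhao}).
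\end{dfn}

The following question was raised by Yu \cite{Yu}.

\medskip\noindent\textbf{Question.} \emph{Is every triple $(h,\bs^-,\bs^+)$ the data of a scattering orbit?}\medskip

Yu proved that it is when $d=2$ and $q$ is periodic. His orbits may have one regularizable collision. For general $d$, Chen and Yu \cite{CY} treated the case where $q$ is reversible with respect to the reflection in a line and $\bs^-$ is the mirror image of $\bs^+$, again with a possible collision. We need neither planarity, periodicity nor symmetry.

\begin{dfn}
The motion $q$ is \emph{recurrent} if there are times $t_k$, with $t_k\to\pm\infty$ as $k\to\pm\infty$, such that $q(\cdot+t_k)\to q$ locally uniformly as $|k|\to\infty$.
\end{dfn}

\begin{thm}\label{thm:main}
Let $d\ge2$ and let $q$ be recurrent. For every $h\ge0$ and all $\bs^\pm\in\Sp^{d-1}$ there is a scattering orbit with data $(h,\bs^-,\bs^+)$ which is either collision-free or has exactly one collision, a regularizable one.
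\end{thm}

\begin{rem}
Periodic, quasi-periodic and almost periodic motions are recurrent. So is almost every bounded collision-free motion, for the Liouville measure with the center of mass fixed. Indeed, by the Lagrange--Jacobi identity such a motion returns to some compact set of phase space at arbitrarily large positive and negative times, and Poincar\'e's recurrence theorem applies. The assumption $N\ge2$ is necessary, since Kepler parabolas have $\bs^+=\bs^-$.
\end{rem}

Our second result concerns the collision. Let $\mathcal E(h,\bs^-)$ be the set of $\bs^+$ for which there is no \emph{collision-free} scattering orbit with data $(h,\bs^-,\bs^+)$.

\begin{thm}\label{thm:free}
Let $d\ge2$ and let $q$ be recurrent.
\begin{enumerate}
\item[(a)] For every $h\ge0$ and $\bs^-$, the set $\mathcal E(h,\bs^-)$ is covered by countably many Lipschitz images of subsets of $\rr$. In particular, if $d\ge3$, a collision-free scattering orbit exists for almost every $\bs^+$.
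\item[(b)] Suppose $\inf_{t,\,i\ne j}|q_i(t)-q_j(t)|>0$, as holds for periodic $q$. There is a constant $C$, depending only on the primaries, such that a collision-free scattering orbit exists whenever $\sqrt h\,|\bs^+-\bs^-|>C$.
\end{enumerate}
\end{thm}

Two problems remain open: whether Theorem \ref{thm:main} holds on the null set of bounded motions that are not recurrent, and whether $\mathcal E(h,\bs^-)$ is always empty.

The proof in \cite{Yu} minimizes a renormalized action, in the spirit of \cite{BDFT,PT}, over paths tied with two primaries. For $d\ge3$ every path can be untied. We use instead $(d-2)$-spheres of paths that link the primaries in different ways. Such families go back to Bahri and Rabinowitz \cite{BR} and were used for fixed centers in \cite{BDT,BBD}. We first minimize the action among paths that \emph{do} collide. Either the minimizer is regularizable, or it is surrounded by a tied family of smaller action. In the second case a descending flow stays below the collision level and yields a collision-free orbit.

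Working below the collision level is a classical device \cite{DG}, and regularizable planar minimizers appear in \cite{BDP,Yu}. From \cite{Yu} we take the use of Hardy's inequality for coercivity and the time variation in the frame of a primary. Compactness in space comes from a penalization whose spurious critical points we exclude. Compactness in time comes from recurrence, by an argument inspired by Serra, Tarallo and Terracini \cite{STT}. The proof of Theorem \ref{thm:free}(a) is in the spirit of Mather's graph theorem \cite{Mat}.

We close with the $N$-center problem, in which the primaries are fixed. Scattering was analyzed by Klein and Knauf \cite{KK} in the plane, and by Knauf \cite{Kn} in space at high energy. In $\rr^3$, collision-free orbits were found in \cite{BDT} for $h=0$, $\bs^+\ne\bs^-$, and in \cite{BBD} for $h>0$, $\bs^+\neq\pm\bs^-$. There an orbit with a regularizable collision retraces itself, which forces $\bs^+=\bs^-$. This argument is not available when the primaries move.

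\section{Families of paths tied with the primaries}\label{sec:tied}

Fix $h\ge0$ and $\bs^\pm$, and put $v=\sqrt{2h}$. The letters $C,c$ denote positive constants whose values may change. Let
\[
\Psi(r)=\int_0^r\sqrt{2h+2m/u}\,du,
\]
and let $\rho$ be the increasing solution of $\dot\rho=\Psi'(\rho)$, $\rho(0)=0$. It is a radial Kepler motion, it is concave, and
\begin{equation}\label{eq:rho}
\rho(t)\ge\alpha t^{2/3},\qquad m/\rho(t)^3\le 2/(9t^2).
\end{equation}
Equality holds if $h=0$, while $\rho=vt+\frac m{2h}\ln t+O(1)$ at infinity if $h>0$. Extend $\rho$ evenly and put $\gamma(t)=\rho(t)\bs^\pm$ for $\pm t\ge0$.

Let $\D$ be the Hilbert space of $\vph\in H^1_{loc}(\rr,\rr^d)$ with $\|\vph\|^2=|\vph(0)|^2+\|\dot\vph\|_{L^2}^2<\infty$. Our paths are the elements $y=\gamma+\vph$ of $X=\gamma+\D$. We have $|\vph(t)|\le\|\vph\|(1+|t|^{1/2})$, $\vph(t)=o(|t|^{1/2})$ at infinity, and Hardy's inequality
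\begin{equation}\label{eq:Hardy}
\int_\rr t^{-2}|\vph(t)-\vph(0)|^2dt\le4\|\dot\vph\|_{L^2}^2.
\end{equation}
Weak convergence in $X$ implies locally uniform convergence. Since $\ddot\gamma=O(|t|^{-4/3})$, time translations act continuously on $X$.

If $y\in X$ solves \eqref{eq:R} for large $|t|$, then $\ddot\vph=O(\rho^{-3}|t|^{1/2})$. Integrating from infinity gives $\dot\vph=O(|t|^{-3/2})$ if $h>0$ and $\dot\vph=O(|t|^{-1/2})$ if $h=0$. Hence $y$ satisfies \eqref{eq:asym}, and $\dot y-\dot\gamma=o(|\dot\rho|)$.

For $(\tau,y)\in\rr\times X$ define
\[
A_\tau(y)=\lim_{\substack{T_1\to-\infty\\ T_2\to+\infty}}\Big\{\int_{T_1}^{T_2}\big(\tfrac12|\dot y|^2+U(y,t+\tau)+h\big)dt-\Psi(|y(T_1)|)-\Psi(|y(T_2)|)\Big\}.
\]
Write $\A=A_0$. Clearly $A_\tau(y)=\A(x)$ for $x=y(\cdot-\tau)$, so we think of $(\tau,y)$ as the path $x$ \emph{marked} at time $\tau$. Let $\Omega$ be the set of pairs for which $x$ is collision-free. We write $\tau_n\rightsquigarrow\tau$ if $q(\cdot+\tau_n)\to q(\cdot+\tau)$ locally uniformly. The next proposition is proved in Section \ref{sec:A}.

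\begin{prop}\label{prop:A}
\begin{enumerate}
\item[(a)] The limit $A_\tau(y)$ exists in $(-\infty,+\infty]$, and $A_\tau(y)\ge\frac1{20}\|\dot\vph\|_{L^2}^2-C(1+|y(0)|^2)$.
\item[(b)] If $\tau_n\rightsquigarrow\tau$ and $y_n\rightharpoonup y$, then $A_\tau(y)\le\liminf A_{\tau_n}(y_n)$.
\item[(c)] $\Omega$ is open, $A\in C^1(\Omega)$, and $\partial_\tau A=-\int_\rr\la\nabla U(y,t+\tau),\dot y\ra dt$.
\item[(d)] If, in (b), $(\tau,y)\in\Omega$ and $\partial_yA_{\tau_n}(y_n)[y_n-y]\to0$, then $y_n\to y$ strongly, and $A$ and $dA$ at $(\tau_n,y_n)$ converge to their values at $(\tau,y)$.
\end{enumerate}
\end{prop}

Put $\tilde r=|y|+r_0$. Then $U+h\ge\frac12\Psi'(\tilde r)^2$, and completing the square gives, for every $\sigma\in\rr$,
\begin{equation}\label{eq:radial}
A_\tau(y)\ge-2\Psi(\tilde r(\sigma))+\frac12\int_\rr\big(\dot{\tilde r}-\operatorname{sgn}(t-\sigma)\Psi'(\tilde r)\big)^2dt.
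\end{equation}
In particular, a path meeting the ball $\{|p|\le r_0\}$ has action at least $-C_0$, where $C_0=2\Psi(2r_0)$.

A \emph{family} is a continuous map $z\mapsto x_z$ from $\Sp^{d-2}$ to the collision-free paths in $X$. The map $(z,t)\mapsto(x_z(t)-q_i(t))/|x_z(t)-q_i(t)|$ tends uniformly to $\bs^\pm$ as $t\to\pm\infty$. It therefore defines a map from the suspension of $\Sp^{d-2}$ to $\Sp^{d-1}$, whose degree we call $\deg_i$. For $d=2$ a family is a pair of paths, and $\deg_i$ is their relative winding number about $q_i$.

\begin{dfn}
A family is \emph{tied} if $\deg_1,\dots,\deg_N$ are not all equal.
\end{dfn}

Being tied is preserved under deformations through families. If no $x_z$ meets $\{|p|\le r_0\}$, all the degrees agree. Hence
\begin{equation}\label{eq:low}
\max_z\A(x_z)\ge-C_0\quad\text{for every tied family.}
\end{equation}

We turn to collisions. Near a collision with $q_a$ put $\mu=m_a$, $\br=x-q_a$ and
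\[
V(\br,t)=\sum_{j\ne a}\frac{m_j}{|\br+q_a-q_j|}-\la\ddot q_a,\br\ra,\qquad
\J(\br)=\int\Big(\tfrac12|\dot\br|^2+\frac\mu{|\br|}+V\Big)dt.
\]
The function $V$ is smooth near $\br=0$. On any time interval,
\begin{equation}\label{eq:rel}
\int\big(\tfrac12|\dot x|^2+U+h\big)dt=\J(\br)+\big[\la\br,\dot q_a\ra\big]+\int\big(\tfrac12|\dot q_a|^2+h\big)dt.
\end{equation}
Let $P=\nabla V$, $E=\frac12|\dot\br|^2-\mu/|\br|$, and let $\Lambda=|\dot\br|^2\br-\la\br,\dot\br\ra\dot\br-\mu\br/|\br|$ be the Laplace vector. In the time $\sigma$ given by $t'=|\br|$, solutions of \eqref{eq:R} satisfy the locally Lipschitz Sperling--Burdet system
\begin{equation}\label{eq:SB}
\begin{gathered}
\br''=2E\br-\Lambda+|\br|^2P,\qquad E'=\la P,\br'\ra,\\
\Lambda'=2\la P,\br'\ra\br-\la\br,P\ra\br'-\la\br,\br'\ra P.
\end{gathered}
\end{equation}

By a \emph{collision arc} we mean a solution on one side of a time $t_0$ with $\br(t_0)=0$, $E$ bounded and $\int dt/|\br|<\infty$. On such an arc $\sigma$ has finite range. Also $|\br'|^2=2E|\br|^2+2\mu|\br|\to0$ and $|\Lambda|^2=\mu^2+2E|\br\wedge\dot\br|^2\to\mu^2$ at the collision. By \eqref{eq:SB}, $E\to E_0$ and $\Lambda\to-\mu e$ for some $E_0$ and some unit vector $e$. The \emph{collision data} $(t_0,e,E_0)$ determine the arc, with locally Lipschitz dependence. Taking $\sigma=0$ at $t_0$, we get $\br'=\mu\sigma e+O(\sigma^3)$ and $t-t_0=\mu\sigma^3/6+O(\sigma^5)$. This gives Sperling's estimates \cite{Sp}: with $\kappa_e(t)=(9\mu/2)^{1/3}|t-t_0|^{2/3}e$,
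\begin{equation}\label{eq:Sund}
\br-\kappa_e=O(|t-t_0|^{4/3}),\qquad\dot\br-\dot\kappa_e=O(|t-t_0|^{1/3}).
\end{equation}
Two arcs with the same data form a regularizable collision.

The following quantitative local deformation is constructed in Section \ref{sec:detour}. We call $\br+\psi$ a \emph{detour}.

\begin{lem}\label{lem:detour}
Let $\br$ be a collision arc with direction $e$, and let $T>0$ be small. For small $\ep>0$ and unit vectors $z\ne-e$ there are $H^1$ functions $\psi=\psi_{\ep,z}$ on the same side of $t_0$, continuous in $z$, with $\psi(t_0)=\ep z$, $|\psi|\le C\sqrt\ep$, and $\psi=0$ for $|t-t_0|\ge2T$, such that:
\begin{enumerate}
\item[(a)] $\kappa_e+\psi$ is a nonnegative combination of $z$ and $e$, the coefficient of $e$ being positive for $t\ne t_0$, and $\kappa_e+\psi+\theta(\br-\kappa_e)\ne0$ for $0\le\theta\le1$ and $|t-t_0|\le2T$;
\item[(b)] $\J(\br+\psi)-\J(\br)\le-\sqrt{2\mu\ep}\,|z+e|+C\ep$.
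\end{enumerate}
The constants are independent of $z$ and locally uniform in the collision data.
\end{lem}

\begin{lem}\label{lem:tied}
Suppose $x\in X$ has a single collision, near which $\br$ is made of two collision arcs with directions $e^-\ne e^+$. Let $n=e^+-e^-$, and for each unit vector $z\perp n$ replace both arcs by their detours. The resulting family is tied.
\end{lem}

\begin{proof}
Since $\pm\la e^\pm,n\ra>0$, we have $z\ne-e^\pm$. For $i\ne a$, shrinking $\psi$ to zero deforms the family to a constant one without meeting $q_i$, so $\deg_i=0$.

To compute $\deg_a$ we may discard the parts with $|t-t_0|>2T$, which do not depend on $z$. By Lemma \ref{lem:detour}(a) we may then replace $\br$ by $\kappa_{e^\pm}$. The resulting map is the identity on the equator $\Sp^{d-1}\cap n^\perp$ and sends $\{\pm(t-t_0)>0\}$ into the hemisphere $\{\pm\la\cdot,n\ra>0\}$. So $\deg_a=\pm1$.
\end{proof}

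We shall also \emph{slide} a path in the frame of $q_a$. Given a smooth function $\eta$ supported near a collision time, define $\br_\Delta$ by $\br_\Delta(t+\Delta\eta(t))=\br(t)$. Then
\[
\J(\br_\Delta)=\int\Big(\frac{|\dot\br|^2}{2(1+\Delta\dot\eta)}+\Big(\frac\mu{|\br|}+V(\br,t+\Delta\eta)\Big)(1+\Delta\dot\eta)\Big)dt
\]
is smooth in $\Delta$ whenever $\J(\br)<\infty$, and
\begin{equation}\label{eq:slide}
\J(\br_\Delta)-\J(\br)=\Delta\int\big(\eta\,\partial_tV-(E-V)\dot\eta\big)dt+O(\Delta^2).
\end{equation}

\begin{dfn}
A path $x\in X$ of finite action with $x(t_0)=q_a(t_0)$ is \emph{extremal} if:
\begin{enumerate}
\item[(M1)] for some $\delta>0$, $\A(x)\le\A(y)$ for every $y\in X$ that collides with $q_a$ at a time in $(t_0-\delta,t_0+\delta)$;
\item[(M2)] $\A(x)\le\max_z\A(x_z)$ for every tied family with $\max_z|x_z(t_0)|\le r_0+1$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{prop:ext}
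An extremal path is a scattering orbit with exactly one collision, which is regularizable.
\end{prop}

\begin{proof}
The collision times form a closed null set, and off this set $x$ solves \eqref{eq:R} by (M1). Let $t_1$ be any collision time, and use the frame of the primary involved. Sliding near $t_1$ is allowed by (M1). So by \eqref{eq:slide}, $E-V$ has distributional derivative $-\partial_tV$, and $E$ extends continuously to a neighborhood of $t_1$.

At collision-free times near $t_1$ we thus have
\begin{equation}\label{eq:LJ}
\tfrac12\tfrac{d^2}{dt^2}|\br|^2=2E+\mu/|\br|+\la\br,P\ra>0.
\end{equation}
So no collision-free interval near $t_1$ can have collisions at both ends, and $t_1$ is isolated. Hence $x$ consists near $t_1$ of two collision arcs with the same $E_0$ and with directions $e^\pm$.

If $t_1\ne t_0$, detours with a common $z\ne-e^\pm$ and small $T,\ep$ lower the action and keep the collision at $t_0$. This contradicts (M1), so $t_0$ is the only collision time. If $e^+\ne e^-$, Lemma \ref{lem:tied} gives a tied family. Since $|z+e^+|+|z+e^-|\ge|e^+-e^-|$, its action is at most $\A(x)-\sqrt{2\mu\ep}\,|e^+-e^-|+C\ep$. For small $\ep$ this contradicts (M2).
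\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:ext} it is enough to prove the following.

\begin{prop}\label{prop:dich}
Let $q$ be recurrent. If there is no collision-free scattering orbit with data $(h,\bs^-,\bs^+)$, then $X$ contains an extremal path.
\end{prop}

We begin with a form of Marchal's averaging \cite{Mar}. If $\omega$ is uniformly distributed in the unit ball of $\rr^d$, then for $p\in\rr^d$ and $b>0$,
\begin{equation}\label{eq:avg}
\operatorname*{mean}_\omega\frac1{|p+b\omega|}\le\frac1{|p|+b}+\frac{Cb}{(|p|+b)^2}\le\frac Cb.
\end{equation}
For $|p|\ge2b$ this follows from the triangle inequality, and otherwise from the local integrability of $|\cdot|^{-1}$.

Now average the action over the paths $(1-\theta)p+\theta p'+\ep(\theta(1-\theta))^{2/3}\omega$, where $\theta\in[0,1]$ is affine in time. This shows that any two points can be joined with finite action in any time interval. It also shows that if $|p-p'|\le\ep$, they can be joined in any interval of length $\ep^{3/2}$ with $\int(\frac12|\dot x|^2+U)\le C\sqrt\ep$.

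Let $\Phi$ be the infimum of $\A$ over the paths in $X$ that have a collision. Then $-C_0\le\Phi<\infty$.

\begin{lem}\label{lem:neg}
If $h=0$ and $\bs^+=\bs^-=\bs$, then $\Phi<0$.
\end{lem}

\begin{proof}
Let $M=\sup_{i,t}\la q_i(t),\bs\ra\ge0$. Consider a forward or backward half path $x=p+\rho(t-t_1)\bs$ with $\la p,\bs\ra=M$. It contributes $\int(U-m/\rho)dt$ to the action, and
\[
|x-q_i|\ge\rho+M-\la q_i,\bs\ra\ge\rho.
\]
If $M=0$, all $\la q_i,\bs\ra$ vanish. Take $p=q_1(0)$ and $t_1=0$. Then $U\le m/\rho$, strictly near $t=0$, so the two halves form a collision path of negative action.

If $M>0$, then at each time some $\la q_i,\bs\ra\le0$. So each half contributes at most
\[
-\min_im_i\int_0^\infty\Big(\frac1\rho-\frac1{\rho+M}\Big)dt<0,
\]
whatever $p$ and $t_1$ are. Choose $p$ within $\ep$ of some $q_a(t_0)$ and $t_1=t_0\pm\ep^{3/2}$. Join the two halves through $q_a(t_0)$ at cost $C\sqrt\ep$, and take $\ep$ small.
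\end{proof}

Fix an interval $I=[-C_0-2,\Phi^*]$ with $\Phi^*>\Phi$, taking $\Phi^*<0$ in the case of Lemma \ref{lem:neg}. For $R\ge r_0+1$ put
\[
g(p)=\max(|p|-R,0)^3,\qquad F(\tau,y)=A_\tau(y)+g(y(0)).
\]
By Proposition \ref{prop:A}(a), $F$ is bounded below and coercive in $y$, uniformly in $\tau$. The next result is proved in Section \ref{sec:far}.

\begin{prop}\label{prop:far}
If $R$ is large, every critical point $(\tau,y)\in\Omega$ of $F$ with value in $I$ has $|y(0)|\le R$. Hence $y(\cdot-\tau)$ is a collision-free scattering orbit.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:dich}]
Fix such an $R$. By hypothesis $F$ has no critical value in $I$. So Proposition \ref{prop:A}(d) gives:
\begin{itemize}
\item[$(*)$] if $\tau_n\rightsquigarrow\tau$, $y_n\rightharpoonup y$, $(\tau_n,y_n)\in\Omega$, $F(\tau_n,y_n)\in I$ and $dF(\tau_n,y_n)\to0$, then $(\tau,y)\notin\Omega$.
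\end{itemize}

\emph{Step 1: a penalty in time.} We may assume $t_{k+1}\ge t_k+2$ for all $k$. Let $\beta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
f_n(\tau)=\frac1n\sum_{k\ge n}\big(\beta(\tau-t_k)+\beta(t_{-k}-\tau)\big),\qquad\Theta_n=\{t_k:|k|\ge n\}.
\]
Then $f_n\ge0$, $f_n=0$ on $[t_{-n},t_n]$, and $f_n(\tau)\to\infty$ as $|\tau|\to\infty$. Also $|f_n'|\le C/n$, and $f_n'$ vanishes at distance more than $1$ from $\Theta_n$. By recurrence, if $\operatorname{dist}(\tau_n,\Theta_n)$ is bounded, then $\tau_n\rightsquigarrow\tau$ along a subsequence, for some $\tau$.

Let $\Phi_n$ be the infimum of $F+f_n$ on the complement of $\Omega$. Marking paths at a collision time, we see that $\Phi\le\Phi_n\to\Phi$. Paths in a bounded subset of $X$ can collide only in a bounded time interval, so having a collision passes to weak limits. Hence $\Phi_n$ is attained, by Proposition \ref{prop:A}(b).

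\emph{Step 2: the candidates.} We claim that for large $n$ there is a path $x_n$, colliding at a time $\sigma_n$, such that $f_n$ is constant near $\sigma_n$ and $\A(x_n)+f_n(\sigma_n)=\Phi_n$. Such a path satisfies (M1).

If $\Phi$ is attained, take one fixed minimizer. Otherwise let $(\tau_n,y_n)$ attain $\Phi_n$. The $y_n$ are bounded. We have $\operatorname{dist}(\tau_n,\Theta_n)\to\infty$, since otherwise a weak limit would attain $\Phi$. The path $x_n=y_n(\cdot-\tau_n)$ collides at a time $\sigma_n$ with $\sigma_n-\tau_n$ bounded. So for large $n$, $f_n$ is constant on an open interval containing $\sigma_n$ and $\tau_n$. Moving the mark to $\sigma_n$ does not increase $F+f_n$, and the claim follows.

\emph{Step 3: the flow.} Suppose that $x_n$ violates (M2) for all large $n$. Then there are a tied family, marked at $\sigma_n$, and a number $\lambda_n<\Phi_n$ such that $F+f_n<\lambda_n$ on this family. If $\Phi$ is attained, we take $\lambda_n=\lambda<\Phi$ independent of $n$. The set
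\[
S_n=\{F\ge-C_0-2,\ F+f_n\le\lambda_n\}
\]
is bounded and contained in $\Omega$, and $F\in I$ on it when $n$ is large. Weak limits of sequences in $S_n$ satisfy $F+f_n\le\lambda_n$, so they lie in $\Omega$. By $(*)$, $\|dF\|\ge c_n>0$ on $S_n$.

We claim that $\|dF\|<2|f_n'|$ somewhere on $S_n$. Suppose not. On $\Omega\cap\{dF\neq0\}$ choose a locally Lipschitz vector field $Z$ with $\|Z\|\le1$ and $dF[Z]\le-\frac12\|dF\|$. Let $\chi:\rr\to[0,1]$ be smooth, equal to $0$ below $-C_0-\frac32$ and to $1$ above $-C_0-1$. Consider the flow of $\chi(F)Z$ on the open set $O=\{F+f_n<\lambda_n\}\subset\Omega$.

Along this flow $F+f_n$ does not increase. A trajectory with finite lifetime would converge, and by lower semicontinuity its limit would lie in $O$. So the flow exists for all positive times. While $F\ge-C_0-1$, $F$ decreases at rate at least $c_n/2$. After a finite time the family is therefore a tied family on which $A\le F\le-C_0-1$. This contradicts \eqref{eq:low} and proves the claim.

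\emph{Step 4: conclusion.} We have found $(\tau_n,y_n)\in S_n$ with $dF(\tau_n,y_n)\to0$ and $\operatorname{dist}(\tau_n,\Theta_n)\le1$. Along a subsequence, $\tau_n\rightsquigarrow\tau$ and $y_n\rightharpoonup y$. By $(*)$ the limit has a collision, and $A_\tau(y)\le\liminf\lambda_n$. If $\Phi$ is attained, this gives $\Phi\le\lambda<\Phi$. If not, it gives $A_\tau(y)\le\Phi$, so that $\Phi$ is attained after all. Both are absurd, and so some $x_n$ is extremal.
\end{proof}

\section{Proof of Proposition \ref{prop:A}}\label{sec:A}

Here $U$ and the $q_i$ are evaluated at time $t+\tau$. We have
\[
\int_0^T\big(\tfrac12\dot\rho^2+m/\rho+h\big)dt=\Psi(\rho(T)).
\]
The Hessian of $p\mapsto\Psi(|p|)$ has norm at most $\Psi'(|p|)/|p|$, and $\dot\rho(T)/\rho(T)\le1/T$. Since $\vph=o(T^{1/2})$, it follows that
\[
\Psi(|y(\pm T)|)=\Psi(\rho(T))\pm\la\dot\gamma,\vph\ra(\pm T)+o(1).
\]
Integrating $\la\dot\gamma,\dot\vph\ra$ by parts on $|t|\ge1$, we obtain
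\begin{equation}\label{eq:Aphi}
A_\tau(y)=\tfrac12\|\dot\vph\|_{L^2}^2+\ell(\vph)+\int_{-1}^1U\,dt+\int_{|t|\ge1}G\,dt,
\end{equation}
where $\ell$ is a continuous affine functional independent of $\tau$. Using $\sum m_iq_i=0$,
\[
G=U-\frac m\rho-\la\ddot\gamma,\vph\ra=\sum_im_i\Big(\frac1{|\gamma+\vph-q_i|}-\frac1\rho+\frac{\la\gamma,\vph-q_i\ra}{\rho^3}\Big).
\]
For large $|t|$, uniformly for $\vph$ in bounded sets, $|\vph|+r_0\le\rho/100$. Then \eqref{eq:rho} gives
\begin{equation}\label{eq:tail}
|G|\le\frac{C(1+|\vph|^2)}{t^2},\quad|\nabla U-\ddot\gamma|\le\frac{C(1+|\vph|)}{t^2},\quad-\frac{0.23}{t^2}\le\nabla^2U\le\frac{0.46}{t^2}.
\end{equation}
By \eqref{eq:Hardy} the limit defining $A$ exists.

\subsection{Coercivity and lower semicontinuity}
The convexity of $u\mapsto u^{-1/2}$ gives
\[
G\ge-\sum_i\frac{m_i|\vph-q_i|^2}{2\rho^3}\ge-\frac{|\vph|^2+r_0^2}{9t^2}.
\]
Rewrite \eqref{eq:Aphi} as
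\[
A_\tau(y)=Q(\vph)+Q_1(\vph)+\int_{-1}^1U\,dt+\int_{|t|\ge1}\Big(G+\frac{|\vph|^2+r_0^2}{9t^2}\Big)dt,
\]
where
\[
Q(\vph)=\tfrac12\|\dot\vph\|_{L^2}^2-\int_{|t|\ge1}\frac{|\vph-\vph(0)|^2}{9t^2}dt\ge\tfrac1{18}\|\dot\vph\|_{L^2}^2.
\]
The remaining term $Q_1$ is weakly continuous and bounded by $C(1+|\vph(0)|)(1+\|\vph\|)$. The two integrands are nonnegative, so (a) follows. The nonnegative quadratic form $Q$ is weakly lower semicontinuous, so (b) follows from Fatou's lemma.

\subsection{Differentiability and compactness}
Collisions can occur only in a time interval that is bounded locally uniformly in $y$, so $\Omega$ is open. By \eqref{eq:tail} and \eqref{eq:Hardy}, \eqref{eq:Aphi} may be differentiated in $y$ under the integral. The same bounds and dominated convergence show that $A$ and $\partial_yA$ are continuous along $\tau_n\rightsquigarrow\tau$, $y_n\to y$.

For the $\tau$-derivative use $\partial_tU=\frac d{dt}U-\la\nabla U,\dot y\ra$ on finite intervals. The boundary terms tend to zero, and so does
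\[
\int_{|t|\ge T}|\nabla U||\dot y|\,dt\le C\int_{|t|\ge T}\rho^{-2}(|\dot\rho|+|\dot\vph|)\,dt,
\]
uniformly on bounded sets. This proves (c), together with the same continuity for $\partial_\tau A$.

For (d), let $\xi_n=y_n-y\rightharpoonup0$. Since $\partial_yA_{\tau_n}(y)$ converges in norm,
\[
o(1)=\big(\partial_yA_{\tau_n}(y_n)-\partial_yA_{\tau_n}(y)\big)[\xi_n]=\|\dot\xi_n\|_{L^2}^2+\int_\rr\la\nabla U(y_n)-\nabla U(y),\xi_n\ra dt.
\]
On a compact interval the last integral tends to $0$. Outside a large one it is at least $-0.92\|\dot\xi_n\|_{L^2}^2+o(1)$, by \eqref{eq:tail} and \eqref{eq:Hardy}. So $\xi_n\to0$, and (d) follows from the continuity just proved. \qed

\section{Proof of Proposition \ref{prop:far}}\label{sec:far}

Let $(\tau,y)\in\Omega$ be a critical point with $F\in I$ and $\varrho=|y(0)|>R$. We show that this is impossible when $\varrho$ is large. The constants do not depend on $\tau$, $R$ or $\varrho$. Write $r=|y|$, $\tilde r=r+r_0$ and $n=y(0)/\varrho$.

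For $t\ne0$ we have $\ddot y=\nabla U(y,t+\tau)$, and $\dot y(0^+)-\dot y(0^-)=3(\varrho-R)^2n$. Since $|\dot y|\to v$ at both ends, Proposition \ref{prop:A}(c) gives
\[
0=\partial_\tau F=\tfrac12|\dot y(0^+)|^2-\tfrac12|\dot y(0^-)|^2.
\]
So $y$ is reflected at $t=0$:
\begin{equation}\label{eq:refl}
\dot y(0^\pm)=\pm un+w,\qquad u>0,\quad w\perp n,\quad g(y(0))=(2u/3)^{3/2}.
\end{equation}

\subsection{The path stays far away}
We treat $t>0$, the case $t<0$ being symmetric. We shall use that $r\Psi'(r)\le\Psi(r)\le2r\Psi'(r)$, and that $\Psi(r)/\sqrt r$ and $\sqrt r\,\Psi'(r)$ are nondecreasing.

First we show that $r\ge c\varrho$. Let $\nu=\Psi'(\varrho)$, so that $\varrho\nu^2\ge2m$. While $r\ge\varrho/2$ we have $\ddot r\ge-C/\varrho^2$, and $\dot r(0^+)>0$. So for a small fixed $\delta$ we have $\dot r\ge-\nu/4$ and $r>\varrho/2$ on $[0,\delta\varrho/\nu]$. Let $T$ be the first time at which $t=\delta\varrho/\nu$ or $r=2\varrho$. On $[0,T]$ we have $\Psi'(\tilde r)\ge\nu/2$, and in either case $\int_0^T(\dot r+\Psi'(\tilde r))dt\ge\delta\varrho/4$. By the Cauchy--Schwarz inequality,
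\[
\int_0^T(\dot r+\Psi'(\tilde r))^2dt\ge\delta\varrho\nu/16.
\]
If $r(\sigma)=\ep\varrho$ with $\sigma>0$ and $\ep<\frac12$, then $\sigma>T$. So \eqref{eq:radial} gives
\[
\delta\varrho\nu/32\le C+2\Psi(\ep\varrho+r_0)\le C+C\sqrt\ep\,\varrho\nu
\]
for $\varrho\geq r_0/\ep$. This fails if $\ep$ is a small constant and $\varrho$ is large. Hence $r\ge c\varrho$.

Next let $\zeta=\dot r-\Psi'(\tilde r)$. By \eqref{eq:radial} with $\sigma=0$, $\int_0^\infty\zeta^2\le C\Psi(\varrho)$. Since $\frac d{dt}\Psi(\tilde r)\ge\frac12\Psi'(\tilde r)^2-\frac12\zeta^2$, for $0\le t'\le t$ we get
\[
\Psi(\tilde r(t'))+\frac12\int_{t'}^t\Psi'(\tilde r)^2\le\Psi(\tilde r(t))+C\Psi(\varrho)\le C\Psi(\tilde r(t)).
\]
Thus $\tilde r(t')\le C\tilde r(t)$. Taking $t'=0$ then gives $t\Psi'(\tilde r(t))\le C\tilde r(t)$. So $r\ge c\lambda(t)$, where
\[
\lambda=\varrho+|t|\quad(h>0),\qquad\lambda=\varrho+|t|^{2/3}\quad(h=0).
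\]
Integrating $|\ddot y|\le C\lambda^{-2}$ from infinity gives $|\dot y|\le C$ if $h>0$, and $|\dot y|\le C\lambda^{-1/2}$ if $h=0$. Hence also $r\le C\lambda$.

Put $W=U-m/|y|$. Since $\sum m_iq_i=0$, we have $|\nabla^kW|\le C|y|^{-3-k}$ for $|y|\ge2r_0$ and $k\leq2$. The Kepler energy $\frac12|\dot y|^2-m/r$ has derivative $\la\nabla W,\dot y\ra$ and limit $h$, so it equals $h+O(\lambda^{-3})$. Therefore
\begin{equation}\label{eq:vir}
\begin{aligned}
\tfrac d{dt}(r\dot r)&=2h+m/r+O(\lambda^{-3}),\\
\tfrac12|\dot y|^2+U+h&=2h+2m/r+O(\lambda^{-3}).
\end{aligned}
\end{equation}
Let $A^\pm$ be the contributions of $\pm t>0$ to $A_\tau(y)$.

\subsection{Hyperbolic case}
For large $\varrho$, \eqref{eq:vir} gives $\frac d{dt}(r\dot r)\ge v^2$, so $r^2\ge\varrho^2+v^2t^2$. It also gives, for large $T$,
\[
\int_0^T\big(\tfrac12|\dot y|^2+U+h\big)dt\le(r\dot r)(T)+\int_0^T\frac mr\,dt+C\le vr(T)+\frac mv\ln\frac T\varrho+C.
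\]
On the other hand $\Psi(r(T))\ge vr(T)+\frac mv\ln T-C$. So $A^\pm\le C-\frac mv\ln\varrho$. As $g(y(0))$ is bounded by \eqref{eq:refl}, $F\notin I$ for large $\varrho$.

\subsection{Parabolic case}
The angular momentum $y\wedge\dot y$ has integrable derivative, so it is bounded. Thus $(r\dot r)^2=2mr+O(1)$, and $2r\dot r-\Psi(r)\to0$ as $t\to+\infty$. By \eqref{eq:vir} the Lagrangian equals $2\frac d{dt}(r\dot r)+O(\lambda^{-3})$. Hence $A^\pm=-2\varrho u+O(\varrho^{-3/2})$. Since $u=O(\varrho^{-1/2})$,
\begin{equation}\label{eq:level}
F=-4\varrho u+o(1)\quad\text{as }\varrho\to\infty.
\end{equation}
The Laplace vector $|\dot y|^2y-\la y,\dot y\ra\dot y-my/r$ tends to $-m\bs^\pm$ as $t\to\pm\infty$. Its derivative is $O(\lambda^{-7/2})$, and by \eqref{eq:refl} it jumps by $-2\varrho uw$ at $t=0$. Therefore
\begin{equation}\label{eq:angle}
m(\bs^+-\bs^-)=2\varrho uw+O(\varrho^{-2}).
\end{equation}
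Since $F\in I$, $\varrho u$ is bounded. So $|w|^2=2m/\varrho+O(\varrho^{-2})$, and the right side of \eqref{eq:angle} is $O(\varrho^{-1/2})$. For large $\varrho$ this is impossible unless $\bs^+=\bs^-$. In that case \eqref{eq:angle} gives $\varrho u=O(\varrho^{-3/2})$, and $F=o(1)$ by \eqref{eq:level}. This contradicts $F\le\Phi^*<0$. \qed

\section{Proof of Lemma \ref{lem:detour}}\label{sec:detour}

Assume that $t_0=0$ and that the arc is defined for $t>0$. Write $\kappa=\kappa_e$ and $\Psi_0(r)=2\sqrt{2\mu r}$, and let $\J_0$ be $\J$ with $V=0$. Put
\[
u_0=|z+e|/2,\qquad b=(z-\la z,e\ra e)/(2u_0).
\]
Then $u_0^2+|b|^2=1$ and $u_0^2-|b|^2=\la z,e\ra$. The Kepler parabola from $z$ with asymptotic direction $e$ is given, for $u\ge u_0$, by
\[
\pi=(u^2-|b|^2)e+2ub=\frac u{u_0}z+(u-u_0)\Big(u+\frac{|b|^2}{u_0}\Big)e,
\]
with $|\pi|=u^2+|b|^2$, $dt=\sqrt{2/\mu}\,|\pi|\,du$, and $t=0$ at $u=u_0$. Since $|\dot\pi|^2=2\mu/|\pi|$, its action on $[0,t]$ is
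\begin{equation}\label{eq:par}
2\sqrt{2\mu}\,(u-u_0)\le\Psi_0(|\pi(t)|)-\sqrt{2\mu}\,|z+e|.
\end{equation}
Uniformly in $z$ we have $|\pi|\ge c(1+t^{2/3})$, and $\pi$ is bounded for $t\le1$. For $t\ge1$, $u=(9\mu/2)^{1/6}t^{1/3}+O(t^{-1/3})$, so $\pi-\kappa=O(t^{1/3})$ and $\dot\pi-\dot\kappa=O(t^{-2/3})$.

Let $\pi_\ep(t)=\ep\pi(\ep^{-3/2}t)$ and $\psi=\chi\cdot(\pi_\ep-\kappa)$. Here $\chi$ is a cutoff with values in $[0,1]$, equal to $1$ on $[0,T]$ and to $0$ after $2T$. Then
\begin{equation}\label{eq:psi}
|\psi|\le C\ep\quad(t\le\ep^{3/2}),\qquad|\psi|\le C\sqrt\ep\,t^{1/3}\quad(t\ge\ep^{3/2}),
\end{equation}
and $\psi=O(\sqrt\ep)$ in $C^1[T,2T]$. The path $\kappa+\psi$ is a convex combination of $\kappa$ and $\pi_\ep$. For small $\ep$ it satisfies $|\kappa+\psi|\ge c(\ep+t^{2/3})$, with $c$ independent of $T$. By \eqref{eq:Sund}, $\zeta=\br-\kappa$ satisfies $|\zeta|\le\frac c2t^{2/3}$ on $[0,2T]$ if $T$ is small. This proves (a).

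For (b), first consider $\J_0$ on $[0,2T]$. For any path $p$,
\[
\tfrac12|\dot p|^2+\frac\mu{|p|}=\frac d{dt}\Psi_0(|p|)+\tfrac12\Big|\dot p-\Psi_0'(|p|)\frac p{|p|}\Big|^2.
\]
The last term vanishes along $\kappa$, and so it is $O(\ep)$ along $\kappa+\psi$ on $[T,2T]$. Using the rescaled form of \eqref{eq:par} on $[0,T]$, we get
\begin{equation}\label{eq:model}
\J_0(\kappa+\psi)-\J_0(\kappa)\le-\sqrt{2\mu\ep}\,|z+e|+C\ep.
\end{equation}

It remains to compare this with the true arc. Let $\phi(p)=\mu/|p|$ and
\[
\mathcal N(p)=\phi(p+\psi)-\phi(p)-\la\nabla\phi(p),\psi\ra.
\]
We have $\ddot\zeta=\nabla\phi(\br)-\nabla\phi(\kappa)+\nabla V(\br,t)$ and $\dot\zeta(0)=0$. Integrating $\la\dot\zeta,\dot\psi\ra$ by parts gives
\[
\J(\br+\psi)-\J(\br)-\J_0(\kappa+\psi)+\J_0(\kappa)=\int_0^{2T}\big(\mathcal N(\br)-\mathcal N(\kappa)+O(|\psi|^2)\big)dt.
\]
For $p$ on the segment from $\kappa$ to $\br$, $|p|$ is comparable to $t^{2/3}$ and $|p+\psi|\ge c|p|$. Hence
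\[
|\nabla\mathcal N(p)|\le C\min\big(|\psi|t^{-2},\ |\psi|^2t^{-8/3}\big)\le C\ep t^{-2}
\]
by \eqref{eq:psi}. As $|\zeta|\le Ct^{4/3}$, the integrand is $O(\ep t^{-2/3})$. Together with \eqref{eq:model} this proves (b). The constants in \eqref{eq:Sund} are locally uniform in the collision data, and hence so are those of the lemma. \qed

\section{Proof of Theorem \ref{thm:free}}

By Proposition \ref{prop:dich}, every $\bs^+\in\mathcal E(h,\bs^-)$ is the outgoing direction of an extremal path. Cutting such a path at its collision splits its action into an incoming and an outgoing part. By (M1), each half minimizes its part among the half paths with the same endpoint and the same asymptotic data.

\subsection{Proof of (a)}
Fix $h$ and $\bs^-$, and let $\bs^+$ vary. Divide the extremal paths into countably many classes such that within each class:
\begin{enumerate}
\item[(i)] the primary $q_a$ and the number $\delta$ in (M1) are the same, and the collision data lie in a ball as small as needed below;
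\item[(ii)] for some $T_1>0$ and unit vector $\bs_0$, we have $|x-\rho\bs_0|+r_0\le\rho/100$ and $|\dot x|\le2\dot\rho$ for $t\ge T_1$;
\item[(iii)] $(x(T_1),\dot x(T_1))$ is a Lipschitz function of the collision data.
\end{enumerate}
This is possible by the asymptotics of Section \ref{sec:tied}, the local Lipschitz dependence in \eqref{eq:SB}, and the absence of further collisions. It suffices to show that within a class $\bs^+$ is a Lipschitz function of the collision time. Let $x,\tilde x$ be in one class, with data $(t_0,e,E_0)$ and $(\tilde t_0,\tilde e,\tilde E_0)$, and put $\Delta=t_0-\tilde t_0$.

\emph{The energies.} Let $B(t)$ be the infimum of the incoming action over half paths ending at $q_a(t)$ at time $t$. Fix a sliding function $\eta$ for the class, equal to $1$ on the supports of all the detours. By \eqref{eq:rel}, \eqref{eq:slide} and $\frac d{dt}(E-V)=-\partial_tV$, sliding the collision of $x$ to time $t$ changes the incoming and outgoing actions by $\pm k(t-t_0)+O((t-t_0)^2)$ respectively, where
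\[
k=-E_0+V(0,t_0)+\tfrac12|\dot q_a(t_0)|^2+h.
\]
The slid incoming half bounds $B(t)$ from above. The slid outgoing half, together with (M1), bounds it from below. Thus
\begin{equation}\label{eq:B}
|B(t)-B(t_0)-k(t-t_0)|\le C(t-t_0)^2.
\end{equation}
The same holds for $\tilde x$, with a slope $\tilde k$. Comparing the two gives $|k-\tilde k|\le C|\Delta|$; if $\Delta=0$, both slopes equal $B'(t_0)$. Hence $|E_0-\tilde E_0|\le C|\Delta|$.

\emph{The collision directions.} Slide the incoming half of $\tilde x$ so that it collides at $t_0$. By \eqref{eq:B} for $\tilde x$, its action is then at most $B(t_0)+C\Delta^2$. Near $t_0$ its relative position is a time translate of the arc of $\tilde x$. Follow it by the outgoing half of $x$.

Suppose $e\ne\tilde e$. Insert the detours of the two arcs, translating the incoming one in time. The translation changes its cost by $O(|\Delta|\sqrt\ep)$, because $V$ is smooth and $|\psi|\le C\sqrt\ep$. The proof of Lemma \ref{lem:tied} uses only Lemma \ref{lem:detour}(a), so the resulting family is tied. Now (M2) for $x$ gives
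\[
\sqrt{2\mu\ep}\,|e-\tilde e|\le C\big(\Delta^2+|\Delta|\sqrt\ep+\ep\big).
\]
Take $\ep=\Delta^2$, or let $\ep\to0$ if $\Delta=0$. We get $|e-\tilde e|\le C|\Delta|$.

\emph{The outgoing directions.} By (iii), $\xi=x-\tilde x$ and $\dot\xi$ are $O(|\Delta|)$ at time $T_1$. By (ii) and \eqref{eq:rho}, $|\ddot\xi|\le|\xi|/(2t^2)$ afterwards. Comparison with $t^{7/5}$ gives
\[
|\xi|\le C|\Delta|t^{7/5},\qquad|\dot\xi|\le C|\Delta|t^{2/5}.
\]
If $h>0$, then $|\ddot\xi|\le Ct^{-3}|\xi|\le C|\Delta|t^{-8/5}$, and $\dot\xi\to v(\bs^+-\tilde\bs^+)$. If $h=0$, consider the Laplace vectors of Section \ref{sec:far}, which tend to $-m\bs^+$ and $-m\tilde\bs^+$. Their derivatives are trilinear in $(x,\dot x,\nabla W)$, so they differ by at most $C(t^{-3}|\xi|+t^{-2}|\dot\xi|)\le C|\Delta|t^{-8/5}$. In both cases integration gives $|\bs^+-\tilde\bs^+|\le C|\Delta|$. \qed

\subsection{Proof of (b)}
Let $|q_i-q_j|\ge4\delta>0$ for $i\ne j$. Then $\dot q$ and $\ddot q$ are bounded. Here constants depend only on the primaries. Let $x$ be extremal with collision direction $e$, and shift time so that $t_0=0$. We show that $|e-\bs^+|\le C/v$ for large $v$. By time reversal the same holds for $\bs^-$, and (b) follows, since $|\bs^+-\bs^-|\le2$ covers bounded $v$.

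For $t\ge0$ write $x=q_a(0)+vt\bs^++w$, and define $K$ by $\|\dot w\|_{L^2}=K/\sqrt v$. Then $|w|\le K\beta$, where $\beta=\sqrt{t/v}$. As a function of $w$, the outgoing action is $\frac12\|\dot w\|_{L^2}^2+\int U\,dt$ up to a renormalization independent of $w$. Compare $w$ with $b(t)\omega$, where $|\omega|\le1$ and
\[
b=\min(t,v^{-3})^{2/3}+\min(t,v^{-1}),\qquad\|\dot b\|_{L^2}^2\le C/v.
\]
With $p_j=q_a(0)+vt\bs^+-q_j(t)$, minimality gives
\[
\frac{K^2}{2v}\le\frac Cv+\sum_jm_j\int_0^\infty\Big(\operatorname*{mean}_\omega\frac1{|p_j+b\omega|}-\frac1{|p_j|+K\beta}\Big)dt.
\]
We estimate the integrals by \eqref{eq:avg}. The range $t\le v^{-3}$ contributes at most $C\int dt/b\le C/v$. For $t\ge v^{-3}$ we have $b\le2\beta$, and the integrand is at most $C(1+K)\beta(|p_j|+b)^{-2}$. There are two cases.
\begin{itemize}
\item Outside $[\delta/v,4r_0/v]$ we have $|p_j|\ge vt/2$, and $\int_{v^{-3}}^\infty\beta(vt)^{-2}dt=2/v$.
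\item Inside this interval $\beta\le C/v$, $b\ge c/v$, and $\la p_j,\bs^+\ra$ increases at rate at least $v/2$. So $\int\beta(|p_j|+b)^{-2}dt\le C/v$.
\end{itemize}
Hence $K^2\le C(1+K)$, and $K\le C$.

On $[0,\delta/v]$ we now have $\br=vt\bs^++O(1/v)$. So $|\br|\le2\delta$ and $P$ is bounded there. Also $\int|\dot\br|\,dt\le C$, so $E$ varies by at most $C$. At some time in $[\delta/(2v),\delta/v]$ we have $|\dot\br|\ge v/2$ and $|\br|\ge\delta/4$. Therefore $E\ge v^2/10$ throughout $[0,\delta/v]$.

By the identity in \eqref{eq:LJ}, $|\br|$ is increasing and $|\br|\ge vt/3$. Consequently
\[
|\br\wedge\dot\br|=\Big|\int_0^t\br\wedge P\Big|\le Ct|\br(t)|,
\]
and $\br/|\br|$ moves with speed at most $C/v$. It starts at $e$, while $\br(\delta/v)=\delta\bs^++O(1/v)$. Thus $|e-\bs^+|\le C/v$. \qed

\end{document}
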